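**Migration volumes in polaron hopping networks: optimal bounds from dielectric spectra under pressure**

Claude

*Autonomous unpublished manuscript*

**Abstract**

The migration volume for polaron relaxation is usually read from the pressure shift of a loss peak, through a formula derived for a single hop. We treat hopping networks of any size and connectivity, with or without dc conduction. An exact formula gives a positively weighted mean of the microscopic migration volumes. A necessary and sufficient condition decides whether spectra at several pressures allow the apparent volumes of all hops to lie above, or below, a given value. For ground states of equal volume, a linear matrix problem yields all the volume distributions compatible with a finite set of measurements. Sufficiency is proved by constructing the networks, so the bounds cannot be improved within the model. In particular, a loss peak can move to higher frequency while every hop slows down. The consequences for conducting polypyrrole are discussed.

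Compression displaces the dielectric loss peaks of disordered solids, and the displacement carries information on the volume change that accompanies a polaron hop. Papathanassiou, Sakellis and Grammatikakis [1] differentiated the Mott–Davis relaxation time [2] with respect to pressure and obtained the migration volume of one hop, of one length, over one barrier. Peak shifts have since been converted to volumes in aged polypyrrole [3] and in hydrated rocks, for which an effective-medium account of the negative sign is available [4]. A disordered solid, however, is a network of coupled hops [5,6], each with its own volume. The sensitivity and monotonicity laws of circuits and Markov chains [7,8] constrain such networks, and related bounds are known for composites [9]. To our knowledge, the converse question has remained open: which microscopic volumes does a given set of spectra permit? Here we extend the formula of Ref. 1 to arbitrary networks and then answer this question. The results are analytical, and the only experimental input is taken from Ref. 1.

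Consider a finite set of ground states $i$ joined by hops $b$. The states may be the sites of one polaron or the configurations of many interacting ones. Independent subsystems are listed side by side, and two states may be joined by several hops. Let $g_i$ and $g_b$ be the Gibbs energies of state $i$ and of the excited state of hop $b$, measured from the equilibrium Gibbs energy of their subsystem. With $\beta=1/kT$, put

$$\rho_i=\beta e^{-\beta g_i},\qquad c_b=\beta\nu\exp(-2\alpha R_b-\beta g_b) \tag{1}$$

where $\nu$ is the attempt frequency, $\alpha^{-1}$ the localization length and $R_b$ the hop length. Then $kT\rho_i$ is the occupation probability and $c_b/\rho_i$ is the Mott–Davis rate. No relation between barriers and geometry is imposed, so any rates obeying detailed balance are allowed.

The migration volume of a hop is $\upsilon_b^m=(\partial g_b/\partial P)_T$. The quantity $\delta_i=(\partial g_i/\partial P)_T$ is the excess volume of state $i$. It vanishes when all ground states have the same volume, as in Ref. 1. For homogeneous isotropic compression, $\partial\ln R_b/\partial P=-\chi_T/3$ and $\partial\ln\nu/\partial P=\gamma\chi_T$, where $\chi_T$ is the compressibility and $\gamma$ the Grüneisen parameter. Writing $\partial\ln\alpha/\partial P=-\eta\chi_T$, we get

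$$u_b\equiv-kT\frac{\partial\ln c_b}{\partial P}=\upsilon_b^m-kT(\gamma+\kappa\alpha R_b)\chi_T,\qquad \kappa=2\eta+\tfrac23 \tag{2}$$

We call $u_b$ the *apparent volume* of the hop.

A hop from $i$ to $i'$ drives the charge $\theta_b=ex_b/d$ through the external circuit, where $x_b$ is its displacement along the field and $d$ is the electrode spacing. Homogeneous compression leaves $\theta_b$ unchanged. Under a small voltage $Ue^{st}$, the occupation of state $i$ changes by $U\rho_i\phi_i$ and the net flux along $b$ is $Uc_bE_b$, where $E_b=\theta_b-\nabla_b\phi$ and $\nabla_b\phi=\phi_{i'}-\phi_i$ [5,6]. Conservation of probability requires $s\sum\rho_i\phi_if_i=\sum c_bE_b\nabla_bf$ for every function $f$ of the states. The admittance $Y=\sum c_b\theta_bE_b$ therefore satisfies, for every $f$,

$$Y(s)=\sum_b c_bE_b(\theta_b-\nabla_bf)+s\sum_i\rho_i\phi_if_i \tag{3}$$

For real $s>0$, the conservation law is the minimum condition in

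$$Y(s)=\min_f\Big[\sum_bc_b(\theta_b-\nabla_bf)^2+s\sum_i\rho_if_i^2\Big] \tag{4}$$

Expansion in relaxation modes gives

$$C(s)\equiv\frac{Y(s)}{s}=\int_{[0,\infty)}\frac{\mu(d\lambda)}{s+\lambda} \tag{5}$$

with a positive measure $\mu$, whose mass at $\lambda=0$ is the dc conductance. Thus $C(\mathrm i\omega)$ is the complex capacitance with its instantaneous part removed and *its dc part retained*. By a spectrum we mean any nonzero function of the form (5), including those with continuous $\mu$. Its values at real $s$ follow from the measured ac conductance through the Kramers–Kronig relation

$$C(s)=\frac2\pi\int_0^\infty\frac{\operatorname{Re}Y(\mathrm i\omega)}{\omega^2+s^2}\,d\omega \tag{6}$$

Since Eq. (4) is stationary at $f=\phi$, only the coefficients need be differentiated. This is the classical sensitivity theorem [7]. With $n=\partial\ln Y/\partial\ln s$, it gives

$$s\sum\rho_i\phi_i^2=nY,\qquad \sum c_bE_b^2=(1-n)Y=-s^2\frac{\partial C}{\partial s},$$

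$$-kT\frac{\partial Y}{\partial P}=\sum c_bE_b^2u_b+s\sum\rho_i\phi_i^2\delta_i \tag{7}$$

Now fix a level $C_*$ and define a relaxation time $\tau(C_*,P)$ by $C(1/\tau,P)=C_*$. Implicit differentiation yields $\partial\ln\tau/\partial P=(\partial Y/\partial P)/(s^2\,\partial C/\partial s)$ at $s=1/\tau$. Equations (2) and (7) then give

$$\langle\upsilon^m\rangle=kT\left[\left(\frac{\partial\ln\tau}{\partial P}\right)_{T}+\big(\gamma+\kappa\alpha\langle R\rangle\big)\chi_T\right]-\frac{n}{1-n}\langle\delta\rangle \tag{8}$$

The averages over hops have the weights $c_bE_b^2$, and the average over states has the weights $\rho_i\phi_i^2$. *Equation (8) is exact for every network, and all its weights are non-negative.* If $\delta_i=0$ and there is no dc conduction, $C(0)$ is independent of pressure. Averaging Eq. (8) over $0<C_*<C(0)$ then replaces $-\ln\tau$ by the centroid of the loss curve on the $\ln\omega$ axis, because both equal the strength-weighted mean of $\ln\lambda$.

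For one hop with $\delta_i=0$, $\tau$ is proportional to the usual relaxation time. A rigid wave function has $\kappa=2/3$, which recovers Eq. (7) of Ref. 1. A localization length growing as $\exp(\chi_TP)$ has $\eta=1$ and $\kappa=8/3$. The coefficient $-4/3$ in Eq. (6) of Ref. 1 corresponds instead to $\eta=-1$, the sign opposite to that adopted in Eq. (5) of that work.

To learn what else the spectra determine, we must be able to build networks with a prescribed response. Matrix representations of such responses are familiar [9,10], but an arbitrary matrix is not a hopping network, whose rates must all be positive. The following result removes this obstacle for any number of matrices at once.

*(A) Let $K_a$ be finitely many real, symmetric, positive definite $D\times D$ matrices, $D\ge2$, and let $q$ be a real vector. There is a finite cluster of sites of equal energy, with positive symmetric rates $w^a_{ii'}$, such that for all $z_a\ge0$ the network with rates $\sum_az_aw^a_{ii'}$ has*

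$$C(s)=q\cdot K(s+K)^{-1}q,\qquad K=\sum_az_aK_a \tag{9}$$

*The hops of class $a$ contribute $z_a\bar\psi\cdot K_a\psi$ to $\sum c_b|E_b|^2$, where $\psi=s(s+K)^{-1}q$.*

The construction is a smoothed, finite version of the walk by random reflections [11]. Finite reversible chains with a prescribed linear drift in the plane are studied in Ref. 12. For any integer $N\geq1$, there are unit vectors $v_1,\dots,v_M$ in $\mathbb R^D$ over which every polynomial of degree at most $N+1$ has the same mean as over the whole sphere [13]. These vectors label the sites. Put $G(y)=(1+y)^N/Z$, where $Z$ makes the spherical mean of $G(v\cdot v')$ equal to one. For any unit vector $v$,

$$\frac1M\sum_{i}G(v\cdot v_i)=1,\qquad \frac1M\sum_iG(v\cdot v_i)\,v_i=tv,\qquad t=\frac{N}{N+D-1} \tag{10}$$

The value of $t$ follows because, under the weight $G$ on the sphere, $(1+v\cdot v')/2$ has a beta distribution with parameters $N+(D-1)/2$ and $(D-1)/2$.

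Let $e_l$ be orthonormal eigenvectors of $K_a$, with eigenvalues $\lambda_l$, and let $Q_l=I-2e_le_l^{\mathsf T}$ be the corresponding reflections. Define

$$w^a_{ii'}=\frac1M\sum_{l=1}^Dy_l\,G(v_i\cdot Q_lv_{i'}),\qquad y_l=\frac1{2t}\left[\lambda_l-\frac{(1-t)\operatorname{tr}K_a}{2t+D(1-t)}\right] \tag{11}$$

Choose $N$ so large that every $y_l$ is positive, for every $a$. The rates are symmetric. They are also strictly positive, since $Q_lv_{i'}=-v_i$ cannot hold for all $l$. By Eq. (10),

$$\sum_{i'}w^a_{ii'}(v_i-v_{i'})=\sum_ly_l\left[(1-t)I+2t\,e_le_l^{\mathsf T}\right]v_i=K_av_i \tag{12}$$

Take $\rho_i=\beta/M$ and write $F_\xi(i)=\sqrt{DkT}\,\xi\cdot v_i$, so that $\sum\rho_iF_\xi F_{\xi'}=\xi\cdot\xi'$. Equation (12) implies, for every $f$,

$$\sum_{b\in a}c_b\nabla_bF_\xi\nabla_bf=z_a\sum_i\rho_iF_{K_a\xi}(i)f_i .$$

Place the sites along the field so that $\theta_b=\nabla_bF_q$. Then $\phi=F_{q-\psi}$ obeys the conservation law when $s(q-\psi)=K\psi$. Hence $E_b=\nabla_bF_\psi$ and $Y=q\cdot K\psi$, which proves (A). Many copies of the cluster with a reduced $q$ give the same response, so the cluster can be fitted between the electrodes.

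We turn to the sign and the extreme values of the volumes. Suppose that $u_b\ge u_0$ and $\delta_i\ge-\delta$ throughout a pressure range, with $\delta\ge0$. Then $c_be^{\beta u_0P}$ and $\rho_ie^{-\beta\delta P}$ do not increase with $P$. With these coefficients the minimum in Eq. (4) equals $s\tilde C$, where

$$\tilde C(s,P)=e^{-\beta\delta P}\,C\big(se^{-\beta(u_0+\delta)P},P\big) \tag{13}$$

So $\tilde C$ cannot increase with $P$, which is Rayleigh's monotonicity law. We now show that *this is the only restriction*. Below, "to any accuracy" means with arbitrarily small error on any closed interval of positive frequencies.

*(B) Let spectra be given at pressures $P_0<\dots<P_p$. Networks with $u_b\ge u_0$ and $\delta_i\ge-\delta$ at all pressures in this range reproduce them to any accuracy if and only if $\tilde C(s,P_r)$ is non-increasing in $r$ for every $s>0$. The volumes are allowed to depend on pressure.*

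The necessary condition survives passage to the limit. Indeed, functions of the form (5) that converge on a frequency interval are locally bounded off the negative real axis, and so converge for all $s>0$ by Vitali's theorem. For sufficiency we first take $u_0=\delta=0$, write $C_r(s)=C(s,P_r)$ and fix a small $\epsilon>0$.

The first step replaces the spectra by finite sums of Debye terms without spoiling their order. Form $C_r^{[J]}$ by discarding the rates $\lambda>J$ and rounding the others up to positive multiples of $2^{-J}$. The functions $(1+s)C_r^{[J]}(s)$ are continuous on the compact interval $[0,\infty]$. They increase with $J$ to $(1+s)C_r(s)$, which may be infinite at the end points. Put $\hat C_r=(1-\epsilon)^rC_r^{[J_r]}$ and choose the $J_r$ in the order $r=p,p-1,\dots,0$. Since $\hat C_{r+1}\le(1-\epsilon)^{r+1}C_r$, the open sets on which

$$(1+s)(1-\epsilon)^rC_r^{[J]}>(1+s)\hat C_{r+1}$$

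increase with $J$ and cover $[0,\infty]$. By compactness, every sufficiently large $J_r$ gives $\hat C_r\ge\hat C_{r+1}$. Dominated convergence shows that $\hat C_r$ can be made as close to $C_r$ as desired. We may now write $\hat C_r=q_r\cdot A_r(s+A_r)^{-1}q_r$, with a positive diagonal matrix $A_r$ acting on a Euclidean space $H_r$.

The second step uses Ameur's theorem on Hilbert couples [14], whose finite-dimensional form is as follows. If $A$ and $A'$ are positive definite and $q'\cdot A'(s+A')^{-1}q'\le q\cdot A(s+A)^{-1}q$ for all $s>0$, there is a matrix $W$ with

$$Wq=q',\qquad W^{\mathsf T}W\le I,\qquad W^{\mathsf T}A'W\le A \tag{14}$$

The theorem is stated over the complex numbers, but for real data the real part of $W$ has the same properties. It provides such a map $W_r:H_r\to H_{r+1}$ for each $r<p$.

Let $\mathcal H_r=H_r\oplus H_{r-1}\oplus\dots\oplus H_0$, and let $B_r$ act as $A_r$ on the first summand and as zero on the others. For $f\in H_r$, with $h$ denoting the remaining components, the map

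$$(f,h)\mapsto\big(W_rf,\ (I-W_r^{\mathsf T}W_r)^{1/2}f,\ h\big)$$

embeds $\mathcal H_r$ isometrically in $\mathcal H_{r+1}$. Regard all these spaces as subspaces of $\mathcal H_p$, with orthogonal projections $\Pi_r$, and extend each $B_r$ by zero. Equation (14) gives $\Pi_rB_{r+1}\Pi_r\le B_r$. The single vector $q=q_0$ has first component $q_r$ in $\mathcal H_r$, so $q\cdot B_r(s+B_r)^{-1}q=\hat C_r(s)$ for every $r$.

The third step produces ordered matrices. Starting from $K_p=B_p$, define

$$K_r=(1+\epsilon)^{p-r}B_r+(1+\epsilon^{-1})\|K_{r+1}\|\,(I-\Pi_r) \tag{15}$$

For any $K\ge0$ and any orthogonal projection $\Pi$, the Cauchy–Schwarz inequality gives

$$K\le(1+\epsilon)\Pi K\Pi+(1+\epsilon^{-1})\|K\|(I-\Pi).$$

Also, $\Pi_rK_{r+1}\Pi_r\le(1+\epsilon)^{p-r-1}B_r$. Therefore $K_{r+1}\le K_r$. The last term of Eq. (15) does not act on $\mathcal H_r$, which contains $q$. The response of $K_r$ is thus $\hat C_r$ with its rates multiplied by $(1+\epsilon)^{p-r}$.

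Finally, apply (A) to the matrices $K_r-K_{r+1}+\epsilon' I$, with $K_{p+1}=0$ and $\epsilon'>0$ small. At pressure $P_r$, give each pair of sites the rate $\sum_{r'\ge r}w^{r'}_{ii'}$, and interpolate monotonically between the pressures. Every rate decreases strictly with pressure, and the spectra are reproduced to any accuracy.

For general $u_0$ and $\delta$, carry out this construction for $\tilde C$. Then multiply $c_b$ by $\epsilon e^{-\beta u_0P}$, $\rho_i$ by $\epsilon e^{\beta\delta P}$ and $\theta_b$ by $\epsilon^{-1/2}$. This undoes Eq. (13). The remaining probability, $1-\epsilon e^{\beta\delta P}$, is assigned to one extra trap, whose excess volume is non-negative. The trap is attached by an arbitrarily weak hop of apparent volume $u_0$. This completes the proof of (B).

For ground states of equal volume, (B) takes a simple form. Plot $C(s)$ against $\ln s$ and measure the horizontal displacements between successive pressures:

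$$u^*=\inf_{r,\,C_*}\ \frac{kT}{P_{r+1}-P_r}\ln\frac{\tau(C_*,P_{r+1})}{\tau(C_*,P_r)} \tag{16}$$

Here $\tau=\infty$ for a level that a curve does not reach, and levels reached by neither curve are omitted. *The smallest apparent volume is at most $u^*$, and no stronger bound follows from the spectra.* Reversing the pressure axis shows that the supremum in Eq. (16) is the optimal lower bound on the largest apparent volume.

In particular, the spectra require a hop that accelerates under pressure if and only if $C(s)$ increases with pressure for some $s>0$. Equation (2) translates this into migration volumes when $\gamma>0$ and $\kappa\ge0$. If no hop is longer than $R_{\max}$, the smallest $\upsilon^m$ is at most $u^*+kT(\gamma+\kappa\alpha R_{\max})\chi_T$. If $u^*\ge0$, the spectra are compatible with positive migration volumes for all hops.

The two bounds are optimal separately. Joint limits, the weights of the different volumes and the effect of a finite frequency window can all be settled together when $\delta_i=0$. Sort the hops into classes $a$ according to their pressure law, $c_b(P)=z_a(P)c_b(0)$. The main example is $z_a=\exp(-\beta u_aP)$ with $u_a$ in a trial interval of nonzero length. Any further positive laws $z_a(P)$ may be admitted along with these.

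Let $Y_j$ be the admittances at $m$ distinct points $(s_j,P_j)$, where $s_j$ is a nonzero imaginary number or a positive number. Include the complex conjugate of each point in the list, with index $\bar j$ and value $Y_{\bar j}=\overline{Y_j}$. For a network that produces these data, form

$$X^a_{jl}=\sum_{b\in a}c_b(0)E_b^{(j)}\overline{E_b^{(l)}},\qquad S_{jl}=\sum_i\rho_i\phi_i^{(j)}\overline{\phi_i^{(l)}}$$

These matrices are Hermitian and positive semidefinite, and they are conjugated by the substitution $(j,l)\to(\bar j,\bar l)$. Using Eq. (3) at point $j$ with $f=\overline{\phi^{(l)}}$, we find

$$\sum_az_a(P_j)X^a_{jl}+s_jS_{jl}=Y_j\qquad\text{for all }j,l \tag{17}$$

For $s_j=\mathrm i\omega$, the term $z_a(P_j)X^a_{jj}$ is the part of the ac conductance dissipated in class $a$. For real $s_j$, it is the weight of that class in Eq. (8). Equation (17) is of the type introduced by Agler for interpolation in several complex variables [15]. Result (A) makes it sufficient for hopping networks.

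*(C) Every network with $\delta_i=0$ and admitted pressure laws yields a solution of Eq. (17) with the stated matrix properties. Conversely, given any such solution with finitely many classes, there are networks of this kind that reproduce all the $Y_j$ and all the contributions $z_a(P_j)X^a_{jj}$ with arbitrarily small error.*

To prove the converse, we first make two of the matrices positive definite. Choose an admitted exponential law $z_0$ for which the numbers $\sigma_j=s_j/z_0(P_j)$ are distinct. Only finitely many volumes are excluded by this requirement. An isolated symmetric pair with relaxation rate $\lambda z_0(P)$ has $E^{(j)}\propto\sigma_j/(\sigma_j+\lambda)$ and $\phi^{(j)}\propto\lambda/(\sigma_j+\lambda)$. A Cauchy matrix is invertible, so $m$ such pairs with distinct $\lambda$ give positive definite $X^0$ and $S$. Equation (17) is linear, and we add a small multiple of this solution to the given one. The data and the contributions change arbitrarily little.

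Now take a complex vector space with basis $\psi_1,\dots,\psi_m,q$, and put $\phi_j=q-\psi_j$. Define a scalar product and Hermitian forms $K_a$, all linear in the first argument, by

$$(\phi_j,\phi_l)=S_{jl},\qquad(\phi_j,q)=Y_j/s_j,\qquad(q,q)=L,$$

$$K_a(\psi_j,\psi_l)=X^a_{jl},\qquad K_0(\psi_j,q)=Y_j/z_0(P_j),\qquad K_0(q,q)=L \tag{18}$$

with $K_a(\,\cdot\,,q)=0$ for $a\ne0$. Since $S$ and $X^0$ are positive definite, so are the scalar product and $K_0$ when $L$ is large. The other forms are positive semidefinite. For $K^{(j)}=\sum_az_a(P_j)K_a$, Eqs. (17) and (18) give

$$K^{(j)}(\psi_j,\psi_l)=Y_j-s_jS_{jl}=s_j(\phi_j,\psi_l),\qquad K^{(j)}(\psi_j,q)=Y_j=s_j(\phi_j,q).$$

In operator form this reads $K^{(j)}\psi_j=s_j(q-\psi_j)$. Hence $\psi_j=s_j(s_j+K^{(j)})^{-1}q$, and $Y_j/s_j=(\phi_j,q)$ is precisely the expression in Eq. (9).

The antilinear map $\psi_j\to\psi_{\bar j}$, $q\to q$ conjugates all the forms. Its fixed vectors make up a real Euclidean space that contains $q$, and on this space the $K_a$ are real symmetric matrices. Add a small multiple of the identity to each and apply (A). The resulting network has, with arbitrarily small error, the admittances $Y_j$ and the contributions $z_a(P_j)K_a(\psi_j,\psi_j)=z_a(P_j)X^a_{jj}$. This proves (C).

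It follows that a network fits the measurements within given open error bars exactly when Eq. (17) is solvable with the $Y_j$ within those bars. Any linear characteristic of the volume distribution, such as the loss carried by hops of negative apparent volume, has its optimal bounds given by a convex problem. For a finite list of classes this is a semidefinite program. Optimality in (B) and (C) refers to the model of Eq. (1). The constructed clusters may be large and highly connected, so independent structural information could narrow the bounds, although it cannot invalidate them.

We finally consider conducting polypyrrole at 292 K. Reference 1 resolves its loss into two mechanisms, with $\partial\ln\tau/\partial P=0.0\pm0.1$ GPa⁻¹ (I) and $-2.5\pm0.2$ GPa⁻¹ (II). Table I gives the volumes obtained by treating each mechanism as an isolated hop. The corrected coefficient $\kappa=8/3$ changes them little. The more serious question is whether a moving peak implies an accelerating hop at all.

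Take three equivalent, equally spaced sites along the field, joined by two hops of rate $w$ and charge $\theta$. Their response is $\tfrac23\beta\theta^2/(1+s/w)$. If pressure shuts one hop and leaves the other unchanged, the response becomes $\tfrac16\beta\theta^2/(1+s/2w)$. Both spectra are pure Debye peaks. The peak frequency doubles, about as much as that of mechanism II over 0.30 GPa, although no hop has become faster.

Result (B) says exactly when such an explanation is available. Suppose that $\delta_i=0$ and that only mechanism II responds to pressure. Let it have the Cole–Cole form with a fixed exponent $0<\zeta\le1$:

$$C_{\rm II}(s)=\frac{\Delta}{1+(s\tau_{\rm II})^\zeta}=\frac{\Delta\,\tau_{\rm II}^{-\zeta}}{\tau_{\rm II}^{-\zeta}+s^\zeta} \tag{19}$$

As $\tau_{\rm II}$ falls, the last denominator grows, but its relative growth vanishes as $s\to\infty$. So $C$ is non-increasing for all $s>0$ exactly when the numerator is non-increasing. *The shift therefore requires an accelerating hop if and only if $\Delta\,\tau_{\rm II}^{-\zeta}$ increases between two of the measured pressures.*

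For the reported slope, the threshold is $\partial\ln\Delta/\partial P=-2.5\,\zeta$ GPa⁻¹. Over 0.30 GPa this is a loss of strength of 53% for $\zeta=1$ and 31% for $\zeta=1/2$. A smaller loss of strength establishes a negative apparent volume under these assumptions. So does any increase of the dc conductance, through the limit $s\to0$. Reference 1 does not tabulate these quantities, and we do not decide the case here.

To summarize, the single-hop expression for the migration volume has been replaced by Eq. (8), which holds for any hopping network. Result (B) and Eq. (16) give the optimal bounds on the extreme apparent volumes and a necessary and sufficient test of their sign. For ground states of equal volume, Eq. (17) describes all the distributions allowed by a finite set of measurements. The sign of a migration volume has to be inferred from the whole response, including relaxation strengths and dc conduction, because the motion of a peak alone does not fix it.

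**References**

1. A. N. Papathanassiou, I. Sakellis and J. Grammatikakis, Appl. Phys. Lett. **91**, 202103 (2007); arXiv:0805.2486.
2. N. F. Mott and E. A. Davis, *Electronic Processes in Non-Crystalline Materials* (Clarendon, Oxford, 1979).
3. I. Sakellis, A. N. Papathanassiou and J. Grammatikakis, Synth. Met. (2010), doi:10.1016/j.synthmet.2010.07.038; arXiv:1008.2087.
4. A. N. Papathanassiou, arXiv:2505.16742 (2025).
5. A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960).
6. J. C. Dyre and T. B. Schrøder, Rev. Mod. Phys. **72**, 873 (2000).
7. R. M. Cohn, Proc. Am. Math. Soc. **1**, 316 (1950); P. Penfield, R. Spence and S. Duinker, *Tellegen's Theorem and Electrical Networks* (MIT Press, Cambridge, 1970).
8. P. H. Peskun, Biometrika **60**, 607 (1973).
9. G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).
10. A. Stefan and A. Welters, arXiv:2010.08088 (2020), on Bessmertnyĭ's realization theorem.
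11. U. Porod, Ann. Probab. **24**, 74 (1996).
12. M. Aznagulov, arXiv:2611.27406 (2026).
13. P. D. Seymour and T. Zaslavsky, Adv. Math. **52**, 213 (1984).
14. Y. Ameur, Ark. Mat. **41**, 203 (2003); see also Theorem 1 and Lemma 1.1 of arXiv:1401.6090.
15. J. Agler and J. E. McCarthy, *Pick Interpolation and Hilbert Function Spaces* (American Mathematical Society, Providence, 2002).

**Table I.** Single-hop volumes for polypyrrole at 292 K, calculated with the slopes, the compressibilities, $\gamma=4.0$ and $2\alpha R=1$ used in Ref. 1. The errors of the slopes contribute ±0.4 Å³ (I) and ±0.8 Å³ (II). The last column is the value of $\alpha R$ at which $\upsilon^m_{\rm II}$ would vanish. The $\kappa=2/3$ entries appear in Table I of Ref. 1 under its Eq. (6), the entries for the two equations being interchanged there.

| $\kappa$ | $\chi_T$ (GPa⁻¹) | $(\gamma+\kappa\alpha R)\chi_T$ (GPa⁻¹) | $\upsilon^m_{\rm I}$ (Å³) | $\upsilon^m_{\rm II}$ (Å³) | $\alpha R$ for $\upsilon^m_{\rm II}=0$ |
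|---|---|---|---|---|---|
| 2/3 | 0.061 | 0.264 | 1.1 | −9.0 | 55 |
| 2/3 | 0.08 | 0.347 | 1.4 | −8.7 | 41 |
| 8/3 | 0.061 | 0.325 | 1.3 | −8.8 | 14 |
| 8/3 | 0.08 | 0.427 | 1.7 | −8.4 | 10 |
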